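\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathrm{FP}}

\title[Subgroup separability via formal series]{Subgroup separability in residually free groups via formal series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bridson and Wilton that, in a finitely generated residually free group, subgroups of type $\FP_\infty$ are virtual retracts and finitely presentable subgroups are separable. The structure theory of subdirect products of limit groups is replaced by a dimension count over a division ring of formal series.
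\end{abstract}

\maketitle

\section{Introduction}

Marshall Hall's Theorem shows that a finitely generated subgroup of a free group is separable and is a virtual retract. Both conclusions fail in a direct product of two free groups. They can be recovered, in every finitely generated residually free group, by asking more of the subgroup than finite generation. The purpose of this note is to give a simple explanation of why finiteness properties have this effect.

A group is \emph{residually free} if each non-trivial element survives in some free quotient. It is a \emph{limit group} if it is finitely generated and each finite subset injects into some free quotient. We shall prove the following two theorems of Bridson and Wilton \cite{BW}.

\begin{letterthm}\label{A}
In a finitely generated residually free group, every subgroup of type $\FP_\infty$ over $\Q$ is a virtual retract.
\end{letterthm}

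\begin{letterthm}\label{B}
In a finitely generated residually free group, every finitely presentable subgroup is separable.
\end{letterthm}

Here a \emph{virtual retract} of $G$ is a retract of a finite-index subgroup of $G$. A subgroup is \emph{separable} if it is an intersection of finite-index subgroups, that is, if it is closed in the profinite topology. A group $H$ is \emph{of type $\FP_k$ over $\Q$} if the trivial $\Q H$-module $\Q$ has a projective resolution that is finitely generated in degrees at most $k$, and \emph{of type $\FP_\infty$ over $\Q$} if this holds for all $k$. Type $\FP_1$ is equivalent to finite generation, and finitely presentable groups are of type $\FP_2$.

The proof in \cite{BW} has two ingredients. The first is Wilton's extension of Hall's Theorem to limit groups \cite{Wilt}. The second is the work of Bridson, Howie, Miller and Short \cite{BHMS} on subdirect products of limit groups, which governs the passage from one limit group to several. That work proceeds through virtual HNN decompositions with prescribed stable letters, a double coset theorem for acylindrical splittings, the homology of kernels of maps to $\mathbb Z$, and a spectral sequence induction over a nilpotent quotient.

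We keep the first ingredient, which we quote without proof, and dispense with the second. In its place we use one observation (Lemma \ref{index}). If a homology class of an ordered group, with coefficients in formal series, is carried by a normal subgroup $L$, then so are all its translates. Translates by distinct cosets of a subgroup $P\supset L$ are linearly independent over the series supported in $P$, so finite-dimensional homology forces finite index. Applied in top degree this gives Theorem \ref{A}, and applied in degree two it gives Theorem \ref{B}. The only results about limit groups that we quote are Theorems \ref{embed}, \ref{hall} and \ref{KM} below, on all of which (the last through \cite{Wilt}) the original proof also depends. No result of \cite{BW} or \cite{BHMS} is assumed.

Finally, we record the origins of the other ideas. The intermediate result, Theorem \ref{surjection}, is known: the cases $k=2$ and $k=n$ are in \cite{BHMS}, and Kochloukova \cite{Koch} built on that paper to obtain all $k$. What we contribute is its proof. Lemma \ref{index} is a relative of vanishing theorems for $L^2$-Betti numbers due to Gaboriau \cite[Th\'eor\`eme 6.8]{Gab}, Peterson and Thom \cite[Theorem 5.12]{PT} and, closest of all, S\'anchez-Peralta \cite[Theorem 1.2]{SP}, which were proved using measured equivalence relations and groupoids. The use of division rings of series in place of $L^2$-methods is well established (see \cite{AOS}, for example), as is the role of linear independence of cosets, which goes back to Hughes and Linnell. Lemma \ref{one} is the analogue of the positivity of the first $L^2$-Betti number of a non-abelian limit group \cite{Pich,BK}. Sections \ref{s:red}, \ref{s:ret} and \ref{s:sep} streamline the corresponding deductions in \cite{BW}, and the commutator argument in Section \ref{s:sep} is that of Bridson and Miller \cite{BM}.

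\section{Reduction to subdirect products}\label{s:red}

We begin with the two results that drive the reduction.

\begin{thm}[{\cite[Corollary 19]{BMR}, \cite[Claim 7.5]{Sela}}]\label{embed}
Every finitely generated residually free group embeds in a direct product of finitely many limit groups.
\end{thm}

\begin{thm}[{\cite[Theorem B]{Wilt}}]\label{hall}
Every finitely generated subgroup of a limit group is a virtual retract.
\end{thm}

Throughout, $D$ denotes a group of the form
\[
D=\Lambda_1\times\cdots\times\Lambda_n\times Z,
\]
where $n\geq0$, the $\Lambda_i$ are non-abelian limit groups and $Z$ is a finitely generated abelian group. We write $\pi_i:D\to\Lambda_i$ for the projections. A subgroup $S\subset D$ will be called \emph{full} if $\pi_i(S)=\Lambda_i$ and $S\cap\Lambda_i\neq1$ for every $i$. In that case $S\cap\Lambda_i$ is normal in $\Lambda_i$.

\begin{lem}\label{reduction}
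Let $H$ be a finitely generated subgroup of a finitely generated residually free group $G$. Then $H$ is isomorphic to a full subgroup $S$ of some $D$ with the following properties.
\begin{enumerate}
\item If $S$ is a virtual retract of $D$, then $H$ is a virtual retract of $G$.
\item If all finite-index subgroups of $S$ are separable in $D$, then $H$ is separable in $G$.
\end{enumerate}
\end{lem}
\begin{pf}
Theorem \ref{embed} provides finitely many homomorphisms $p_i$ from $G$ to limit groups whose kernels intersect trivially. Discard some of them, so as to leave a minimal family whose product is injective on $H$. By Theorem \ref{hall}, the target of $p_i$ has a finite-index subgroup $V_i$ with a retraction $r_i:V_i\to p_i(H)$. Put $V=\bigcap p_i^{-1}(V_i)$, a finite-index subgroup of $G$ containing $H$, and define
\[
\rho=(r_i\circ p_i)_i:V\longrightarrow D:=\prod_i p_i(H).
\]
The factors of $D$ are limit groups, and we collect the abelian ones into $Z$. The map $\rho$ is injective on $H$. The image $S=\rho(H)$ projects onto each factor and, by minimality, meets each non-trivially. So $S$ is full.

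(1) If $r:W\to S$ is a retraction from a finite-index subgroup of $D$, then $(\rho|_H)^{-1}\circ r\circ\rho$ retracts $\rho^{-1}(W)$ onto $H$.

(2) It suffices to show that $H$ is closed in the profinite topology of $V$. Let $g$ lie in its closure. Since $S$ is closed and $\rho$ is continuous, $\rho(g)\in S$. After multiplying $g$ by an element of $H$ we may assume that $\rho(g)=1$.

Let $U$ be any finite-index subgroup of $V$. Then $g$ lies in the closure of one of the finitely many cosets $h(H\cap U)$ with $h\in H$. Since $\rho(H\cap U)$ is closed, $1=\rho(g)\in\rho(h)\rho(H\cap U)$, and the injectivity of $\rho|_H$ gives $h\in U$. As $U$ is closed, $g\in U$. But $V$ is residually free, hence residually finite, so $g=1\in H$.
\end{pf}

\section{Virtual surjections}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{surjection}
Let $1\leq k\leq n$ and let $S\subset D$ be a full subgroup of type $\FP_k$ over $\Q$. Then the projection of $S$ to the product of any $k$ of the factors $\Lambda_i$ has finite index.
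\end{thm}

A group $\Gamma$ is \emph{ordered} if it is equipped with a total order that is invariant under left and right multiplication. Free groups can be ordered. So can finitely generated residually free groups, since they embed in countable products of free groups, which we order lexicographically.

For an ordered group $\Gamma$, let $K(\Gamma)$ be the set of formal series $\sum_{g\in\Gamma}a_gg$ with $a_g\in\Q$ whose support is well-ordered. The classical theorem of Mal'cev and Neumann \cite{Neu} states that $K(\Gamma)$ is a division ring under the usual operations. It contains $\Q\Gamma$. For each subgroup $P\subset\Gamma$, the series supported in $P$ form the division subring $K(P)$.

We take homology with coefficients in right modules, so $H_*(\Gamma;K(\Gamma))$ is a left vector space over $K(\Gamma)$. We shall use the standard fact that, for any $\Gamma$-module $M$ and any $x\in\Gamma$,
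\begin{equation}\label{inner}
(g\mapsto xgx^{-1},\ m\mapsto mx^{-1})\quad\text{induces the identity on }H_*(\Gamma;M);
\end{equation}
see \cite[III.8]{Br}.

\begin{lem}\label{index}
Let $L$ be a normal subgroup of an ordered group $\Gamma$, and suppose that the natural map
\[
H_k(L;K(L))\longrightarrow H_k(\Gamma;K(\Gamma))
\]
is non-zero. Let $S$ be a group containing $L$ and let $\pi:S\to\Gamma$ be a homomorphism that is the identity on $L$. If $S$ is of type $\FP_k$ over $\Q$, then $P=\pi(S)$ has finite index in $\Gamma$.
\end{lem}
\begin{pf}
Let $W\neq0$ be the image of the displayed map. Conjugation by $x\in\Gamma$ is an automorphism of the pair $(\Gamma,K(\Gamma))$ that preserves $(L,K(L))$, so it preserves $W$. By \eqref{inner}, it acts on $H_k(\Gamma;K(\Gamma))$ as left multiplication by the scalar $x$. Thus $xW=W$ for all $x\in\Gamma$.

Let $S$ act on $K(P)$ through $\pi$. The displayed map factors through the $K(P)$-linear map
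\[
H_k(S;K(P))\longrightarrow H_k(\Gamma;K(\Gamma)),
\]
whose domain is finite-dimensional because $S$ is of type $\FP_k$. So the $K(P)$-span of $W$ has finite dimension, $d$ say.

Fix a non-zero $w\in W$, and let $x_1,\dots,x_m$ represent distinct cosets $Px_i$. Suppose that $\sum\lambda_ix_iw=0$ with $\lambda_i\in K(P)$. Then $\sum\lambda_ix_i=0$, because $K(\Gamma)$ is a division ring. The series $\lambda_ix_i$ have disjoint supports, so every $\lambda_i$ is zero. Hence the elements $x_iw\in W$ are linearly independent over $K(P)$, and $m\leq d$.
\end{pf}

It remains to find a non-zero homology class. For this we use the embedding of limit groups in iterated extensions of centralizers, due to Kharlampovich and Myasnikov.

\begin{thm}[{\cite{KM}; see also \cite{CG}}]\label{KM}
Every limit group embeds in the last term of a finite sequence $T_0\subset\cdots\subset T_m$, where $T_0$ is free and each $T_j$ with $j>0$ is an HNN extension $\langle T_{j-1},t\mid [t,C]=1\rangle$ over an abelian subgroup $C\subset T_{j-1}$.
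\end{thm}

We also need two facts about a non-trivial element $a$ of a limit group: its centralizer is abelian, and if $a$ commutes with $gag^{-1}$ then it commutes with $g$. Both hold in free groups, and so follow at once from the definition.

\begin{lem}\label{one}
If $\Lambda$ is an ordered non-abelian limit group and $K=K(\Lambda)$, then $H_1(\Lambda;K)\neq0$.
\end{lem}
\begin{pf}
Let $A\subset\Lambda$ be a subgroup and $1\neq a\in A$. As $a-1$ is invertible in $K$, we have $H_0(A;K)=0$. If $A$ is abelian, then right multiplication by $a-1$ is an automorphism of the $A$-module $K$ that induces zero on homology, by \eqref{inner}. So $H_1(A;K)=0$ for all abelian $A$.

Consequently, if $\Delta\subset\Lambda$ acts on a tree without inversions and with abelian edge stabilizers, the Mayer--Vietoris sequence \cite[VII.9]{Br} reads
\[
0\to\bigoplus_vH_1(\Delta_v;K)\to H_1(\Delta;K)\to\bigoplus_eH_0(\Delta_e;K)\to\bigoplus_vH_0(\Delta_v;K),
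\]
with sums over orbit representatives of vertices and edges. In particular, if $\Delta$ is a free product of two non-trivial groups, then $H_1(\Delta;K)$ maps onto $H_0(1;K)=K$ and is non-zero.

We prove by induction on $j$ that $H_1(\Delta;K)\neq0$ for every non-abelian $\Delta\subset\Lambda$ that embeds in the group $T_j$ of Theorem \ref{KM}. If $j=0$ then $\Delta$ is a non-trivial free product. If $j>0$, let $\Delta$ act on the Bass--Serre tree of $T_j$. The vertex stabilizers embed in $T_{j-1}$, so if one of them is non-abelian we are done by induction and the exact sequence.

Suppose that they are all abelian. Let $Y$ be a component of the union of the edges with non-trivial stabilizer, and let $a\neq1$ fix an edge of $Y$. Commutation is transitive on non-trivial elements, so, moving along paths in $Y$, we see that $a$ commutes with the stabilizer of every vertex of $Y$. If $g\in\Delta$ preserves $Y$, then $a$ commutes with $gag^{-1}$ and hence with $g$. So the stabilizer of $Y$ is abelian. Collapsing each such $Y$ to a point gives a tree on which $\Delta$ acts with trivial edge stabilizers and abelian vertex stabilizers. Thus $\Delta$ is a free product of abelian groups. Being non-abelian, it is a non-trivial free product, and again $H_1(\Delta;K)\neq0$.
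\end{pf}

\begin{pfof}{Theorem \ref{surjection}}
We may assume that the chosen factors are the first $k$. Order $\Gamma=\Lambda_1\times\cdots\times\Lambda_k$ and put $L_i=S\cap\Lambda_i$. Then $L=L_1\times\cdots\times L_k$ is contained in $S$ and normal in $\Gamma$, and the projection $S\to\Gamma$ is the identity on $L$. By Lemma \ref{index}, it suffices to show that $H_k(L;K(L))\to H_k(\Gamma;K(\Gamma))$ is non-zero.

Write $K_i=K(\Lambda_i)$. Since $L_i\neq1$ we have $H_0(L_i;K_i)=0$, so the five-term exact sequence \cite[VII.6]{Br} shows that
\[
K_i\otimes_{K(L_i)}H_1(L_i;K(L_i))=H_1(L_i;K_i)\longrightarrow H_1(\Lambda_i;K_i)
\]
is onto. The target is non-zero by Lemma \ref{one}. Hence there is a $1$-cycle $z_i$ of $L_i$, with coefficients in $K(L_i)$, that is not a boundary in the bar complex $C^i$ of $\Lambda_i$ with coefficients in $K_i$. Choose a $K_i$-linear map $f_i:C^i\to K_i$ that vanishes on boundaries and in degrees other than $1$, with $f_i(z_i)=1$.

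The subrings $K_i$ of $K(\Gamma)$ commute with one another, so multiplication is a ring homomorphism from $R=K_1\otimes_\Q\cdots\otimes_\Q K_k$ to $K(\Gamma)$. A tensor product of free resolutions for the factors of a direct product is a free resolution for the product. Therefore
\[
K(\Gamma)\otimes_R\bigl(C^1\otimes_\Q\cdots\otimes_\Q C^k\bigr)
\]
computes $H_*(\Gamma;K(\Gamma))$, and the cycle $z=1\otimes z_1\otimes\cdots\otimes z_k$ comes from a cycle of $L$ with coefficients in $K(L)$. The map $1\otimes f_1\otimes\cdots\otimes f_k$ from this complex to $K(\Gamma)$ vanishes on boundaries and sends $z$ to $1$. So the class of $z$ is non-zero.
\end{pfof}

\section{Virtual retractions}\label{s:ret}

Theorem \ref{A} follows from Lemma \ref{reduction}(1) and the next lemma.

\begin{lem}
A full subgroup $S\subset D$ of type $\FP_\infty$ over $\Q$ is a virtual retract of $D$.
\end{lem}
\begin{pf}
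Choose a subgroup $Y\subset Z$ such that $Y\cap S=1$ and $(S\cap Z)Y$ has finite index in $Z$. Since $Y$ is central, $SY=S\times Y$, which retracts onto $S$. The subgroup $SY$ meets $Z$ in a subgroup of finite index, and its image in $D/Z$ has finite index by Theorem \ref{surjection} with $k=n$ (or trivially, if $n=0$). So $SY$ has finite index in $D$.
\end{pf}

\section{Separability}\label{s:sep}

We use Mal'cev's theorem \cite{Mal} that every subgroup of a finitely generated virtually nilpotent group is separable. Theorem \ref{B} follows from Lemma \ref{reduction}(2) and the next lemma.

\begin{lem}
If $S\subset D$ is full and finitely presentable, then every finite-index subgroup of $S$ is separable in $D$.
\end{lem}
\begin{pf}
We first treat $S$ itself. For each $i$ put
\[
E_i=\bigcap_{j\neq i}\pi_i(S\cap\ker\pi_j),
\]
with $E_1=\Lambda_1$ if $n=1$. This is a normal subgroup of $\Lambda_i$, and it has finite index by Theorem \ref{surjection} with $k=2$.

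Given $e_0,\dots,e_n\in E_i$, choose $s_0,\dots,s_n\in S$ such that $\pi_i(s_j)=e_j$ for all $j$ and $\pi_j(s_j)=1$ for $j\notin\{0,i\}$. The iterated commutator $[s_0,\dots,s_n]\in S$ has trivial coordinate in $Z$ and in each $\Lambda_j$ with $j\neq i$, so it equals $[e_0,\dots,e_n]\in\Lambda_i$. Hence $S$ contains the term $\gamma_{n+1}(E_i)$ of the lower central series. The subgroup $N=\prod_i\gamma_{n+1}(E_i)$ of $S$ is normal in $D$, and $D/N$ is finitely generated and virtually nilpotent. So $S/N$ is separable in $D/N$, and $S$ is separable in $D$.

Now let $S'\subset S$ have finite index. Then $S'$ is finitely presentable, and it meets each $\Lambda_i$ non-trivially because $\Lambda_i$ is torsion-free. Each $\pi_i(S')$ has finite index in $\Lambda_i$, which has a non-abelian free quotient, so $\pi_i(S')$ is a non-abelian limit group. Thus $S'$ is full in $D'=\pi_1(S')\times\cdots\times\pi_n(S')\times Z$. By the case already treated, $S'$ is separable in $D'$, which has finite index in $D$.
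\end{pf}

\section{The membership problem}

As Bridson and Wilton observed \cite{BW}, Theorem \ref{B} has the following algorithmic consequence.

\begin{cor}
A single algorithm, given a finite presentation of a residually free group $G$, a finite set of words generating a finitely presentable subgroup $H$, and a word $g$, decides whether $g\in H$.
\end{cor}
\begin{pf}
Search simultaneously for a derivation from the relators that expresses $g$ in the generators of $H$, and for a homomorphism from $G$ to a finite group under which the image of $g$ lies outside that of $H$. The first search succeeds exactly when $g\in H$. By Theorem \ref{B}, the second succeeds exactly when $g\notin H$.
\end{pf}

\end{document}
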